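# PARETO'S LAW FOR OPTIMAL SAVING IN A MARKOV-DEPENDENT ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

We determine the exact tail of the stationary wealth distribution in the income fluctuation problem with Markov-dependent returns, incomes and discount factors. For power utility and a finite, nonarithmetic environment, we prove that wealth is either bounded or has a Pareto tail with a positive constant and the conjectured exponent. The only exception is a critical surface of parameters, on which an explicit power of the logarithm appears. We also find the growth rate of the consumption function in every regime, and we extend the tail estimate to environments such as Gaussian vector autoregressions. The proofs adapt the regenerative method of Collamore [*Ann. Appl. Probab.* **19** (2009)] to a nonlinear recursion which is known only through an Euler equation.

**1. Introduction and summary.** A standard explanation of Pareto's law for wealth combines optimal saving with random returns. A household with wealth $a_t$ observes a Markov state $Z_t$, consumes $c(a_t,Z_t)$ and invests the rest, so that

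$$a_{t+1}=R_{t+1}\big(a_t-c(a_t,Z_t)\big)+Y_{t+1}, \tag{1.1}$$

where $R_t$ is the gross return and $Y_t$ is labor income. In the *income fluctuation problem*, $c$ maximizes expected discounted utility under a borrowing constraint. It has no closed form, but $c(a,z)/a$ tends to a limit $\bar c(z)$. This suggests that stationary wealth should satisfy

$$\mathbb P\{a>x\}\sim Kx^{-\kappa}\qquad\text{as }x\to\infty, \tag{1.2}$$

where $K>0$ and $\kappa$ is determined by the condition

$$\text{the matrix }\ \mathbb E_z\big[R_1^\kappa(1-\bar c(z))^\kappa;\,Z_1=z'\big]\ \text{ has spectral radius one}. \tag{1.3}$$

This prediction underlies the numerical method of Gouin-Bonenfant and Toda (2023).

Results of this type are known when the saving rule is exactly linear; see Benhabib, Bisin and Zhu (2011) and Beare and Toda (2022). For a diffusion model, see Achdou et al. (2022). Much less is known for (1.1). Benhabib, Bisin and Zhu (2015) obtained a power lower bound for independent shocks. Ma, Stachurski and Toda (2020), Theorem 3.3, obtained one in the Markov case, with an exponent computed from the expanding transitions alone. Hu (2026) has recently pointed out that an exact tail estimate for the nonlinear recursion does not follow from these results.

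The theory of Kesten (1973) and Goldie (1991) does not settle the question directly. Its Markovian versions in de Saporta (2005), Roitershtein (2007) and Alsmeyer and Behme (2026) concern affine maps. Its nonlinear versions, such as Mirek (2011), need quantitative control of the distance to a linear map. Even given such control, the constant $K$ might vanish.

In this article we prove (1.2) and (1.3), and identify the one case in which (1.2) fails. The answer depends on a spectral radius $\rho(\gamma)$, defined in Section 2, where $\gamma$ is the coefficient of risk aversion. Up to positive constants, the asymptotics are as follows, with explicit $\delta>0$ and $\sigma\in(0,\gamma)$.

| | consumption function | wealth tail | consumption tail |
|---|---|---|---|
| $\rho(\gamma)<1$ | $a$ | $x^{-\kappa}$ | $x^{-\kappa}$ |
| $\rho(\gamma)=1$ | $a/\log a$ | $x^{-\kappa}(\log x)^{-\delta}$ | $x^{-\kappa}(\log x)^{-\kappa-\delta}$ |
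| $\rho(\gamma)>1$ | $a^{\sigma/\gamma}$ | $x^{-\kappa}$ | $x^{-\kappa\gamma/\sigma}$ |

Ma and Toda (2021) proved that $c$ is asymptotically linear in the first case and is $o(a)$ in the other two. To our knowledge the remaining entries are new.

We follow the strategy which Collamore (2009) developed for ruin probabilities and perpetuities. One cuts the environment at regeneration times, and this produces a recurrence equation with independent coefficients. One then shows that the quantities formed over a cycle have moments beyond the critical order. In a general state space these moments come from a Gärtner–Ellis limit and an auxiliary function $h$. Here two further ingredients are needed: an implicit renewal theorem which tolerates slow convergence to linearity and gives a positive constant, and a sharp analysis of the Euler equation. Related Tauberian arguments appear in Cline (2007). Slowly varying corrections for asymptotically homogeneous chains on the integers appear in Denisov, Korshunov and Wachtel (2019).

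The results are stated in Section 2 and illustrated in Section 3. The tail estimates are proved in Section 4, and the estimates for the consumption function in Section 5. General state spaces are treated in Section 6.

## 2. Statement of results.

2.1. *The income fluctuation problem.* Let $\{Z_t\}$ be a Markov chain on a finite set, and let $\{\zeta_t\}$ be an independent i.i.d. sequence. The discount factor $\beta_t>0$, the return $R_t\ge0$ and the income $Y_t>0$ are fixed functions of $(Z_{t-1},Z_t,\zeta_t)$. We write $\mathbb E_z$ for expectation given $Z_0=z$, and set $0^\alpha=0$ for every real $\alpha$. The household maximizes

$$\mathbb E\sum_{t\ge0}\beta_1\cdots\beta_t\,u(c_t),\qquad u'(c)=c^{-\gamma},\quad\gamma>0,$$

subject to $0\le c_t\le a_t$ and $a_{t+1}=R_{t+1}(a_t-c_t)+Y_{t+1}$. Let $\rho(\alpha)$ be the spectral radius of the matrix

$$L(\alpha)_{zz'}=\mathbb E_z[\beta_1R_1^{1-\alpha};Z_1=z'],$$

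and write $L=L(\gamma)$. The function $\log\rho$ is convex.

*Hypotheses.*

(H$_1$) The matrix $\mathbb P_z\{R_1>0,Z_1=z'\}$ is nonzero and irreducible. The matrices $\mathbb E_z[\beta_1;Z_1=z']$ and $L(0)$ are finite, with spectral radii less than one. Moreover $\mathbb E_z[Y_1+(1+\beta_1R_1)Y_1^{-\gamma}]<\infty$ for all $z$.

(H$_2$) For some $\varepsilon_0\in(0,1]$, we have $\mathbb E_z[\beta_1R_1^{1-\alpha}(1+Y_1^{\varepsilon_0})]<\infty$ for all $z$ and all $\alpha\in[0,\gamma+\varepsilon_0]$.

The optimal rule with $n$ periods remaining is computed recursively. We have $c_0(a,z)=a$, and $c_{n+1}(a,z)$ is the unique $\xi\in(0,a]$ with

$$\xi^{-\gamma}=\max\Big\{a^{-\gamma},\ \mathbb E_z\big[\beta_1R_1\,c_n(R_1(a-\xi)+Y_1,Z_1)^{-\gamma}\big]\Big\}. \tag{2.1}$$

We use the following result of Ma, Stachurski and Toda (2020), in the form given by Ma and Toda (2021). *Under* (H$_1$), *the rules $c_n$ converge to the optimal rule $c$, which is continuous and nondecreasing in $a$. The marginal utility $m=c^{-\gamma}$ satisfies*

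$$m(a,z)=\max\Big\{a^{-\gamma},\ \mathbb E_z\big[\beta_1R_1\,m(R_1(a-c(a,z))+Y_1,Z_1)\big]\Big\}, \tag{2.2}$$

*and $m(a,z)-a^{-\gamma}$ is bounded.*

Set $y_0=1$ and, coordinatewise,

$$y_{n+1}=\big(1+(Ly_n)^{1/\gamma}\big)^\gamma,\qquad \bar c_n=y_n^{-1/\gamma},\qquad\bar c=\lim_n\bar c_n,\qquad b=1-\bar c. \tag{2.3}$$

The sequence $y_n$ increases, so the limit exists, and $b>0$. As shown by Ma and Toda (2021), and recalled in Section 5.1, $\bar c>0$ if $\rho(\gamma)<1$ and $\bar c=0$ otherwise.

2.2. *The main results.* Define

$$G_t=R_t\,b(Z_{t-1}),\qquad\Pi_t=G_1\cdots G_t,\qquad M(\alpha)_{zz'}=\mathbb E_z[G_1^\alpha;Z_1=z'].$$

Let $\Lambda(\alpha)=\lim_n n^{-1}\log\mathbb E_z[\Pi_n^\alpha]$, which is the logarithm of the spectral radius of $M(\alpha)$. Fix a state $z_0$ and put $\tau=\inf\{t\ge1:Z_t=z_0\}$.

(H$_3$) There is a $\kappa>0$ with $\Lambda(\kappa)=0$ and $\Lambda<0$ on $(0,\kappa)$. For some $\alpha_0>\kappa$, we have $\mathbb E_z[R_1^{\alpha_0}+Y_1^{\alpha_0}]<\infty$ for all $z$.

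(H$_4$) Under $\mathbb P_{z_0}$, the law of $\log\Pi_\tau$ on $\{\Pi_\tau>0\}$ is nonarithmetic.

Let $\ell$ and $r$ be positive left and right Perron eigenvectors of $M(\kappa)$, with $\sum_z\ell(z)r(z)=1$.

If $\rho(\gamma)>1$, let $\sigma\in(0,\gamma)$ be the solution of $\rho(\sigma)=1$.

If $\rho(\gamma)=1$, let $v^*$ and $v$ be left and right Perron eigenvectors of $L$ such that $q(z)=v^*(z)v(z)$ is a probability vector, and set

$$\theta(z)=\frac{\rho'(\gamma)\,v(z)^{-1/\gamma}}{\sum_{z'}q(z')v(z')^{-1/\gamma}}. \tag{2.4}$$

This is positive, since $\log\rho$ is convex and $\rho(0)<1$. If $\rho(\gamma)\neq1$, set $\theta=0$. In all cases let

$$\delta=\frac{\kappa}{\Lambda'(\kappa)}\sum_z\ell(z)r(z)\theta(z). \tag{2.5}$$

THEOREM 2.1. *Assume* (H$_1$)–(H$_4$). *Then the chain $(a_t,Z_t)$ has a stationary law. Let $(a,Z)$ have any stationary law under which $a$ is unbounded. Then there is a $K\in(0,\infty)$ such that, for every $z$,*

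$$\mathbb P\{a>x,\ Z=z\}\sim K\ell(z)\,x^{-\kappa}(\log x)^{-\delta}\qquad\text{as }x\to\infty. \tag{2.6}$$

*In particular, (1.2) holds if and only if $\rho(\gamma)\ne1$. Moreover, $\mathbb P\{c(a,Z)>x\}$ is asymptotic to a positive multiple of the corresponding entry in the last column of the table in Section 1.*

REMARK 2.1. Since $a_t\ge Y_t$, wealth is unbounded whenever income is. The bounded alternative can occur; see Example 3.2.

The second result describes the consumption of the rich.

THEOREM 2.2. *Assume* (H$_1$) *and* (H$_2$), *and let $a\to\infty$.*

(i) *If $\rho(\gamma)<1$, then $c(a,z)/a=\bar c(z)+O(a^{-\varepsilon})$ for some $\varepsilon>0$.*

(ii) *If $\rho(\gamma)=1$, then $c(a,z)/a=\theta(z)/\log a+O((\log a)^{-3/2})$.*

(iii) *If $\rho(\gamma)>1$, then $c(a,z)/a^{\sigma/\gamma}$ stays between two positive constants. Under* (H$_4$) *it converges.*

2.3. *General saving rules.* The tail estimate uses optimality only through Theorem 2.2. It therefore applies to other preferences for which consumption is asymptotically linear, such as those studied by Ma and Toda (2022).

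THEOREM 2.3. *Let $c$ be any measurable rule with $0\le c(a,z)\le a$ and $1-c(a,z)/a\to b(z)>0$. Assume the irreducibility condition in* (H$_1$), *and assume* (H$_3$) *for this $b$. Let $(a,Z)$ be stationary for (1.1), with $a$ unbounded.*

(i) *We have $\log\mathbb P\{a>x\}/\log x\to-\kappa$.*

(ii) *Under* (H$_4$), *the function $\mathbb P\{a>x\}$ is regularly varying with index $-\kappa$, and $\mathbb P\{Z=z\mid a>x\}\to\ell(z)/\sum_{z'}\ell(z')$.*

(iii) *Suppose in addition that, for some vector $\theta\ge0$ and some $\eta\in(0,1]$,*

$$1-\frac{c(a,z)}a=b(z)\Big(1-\frac{\theta(z)}{\log a}+O\big((\log a)^{-1-\eta}\big)\Big). \tag{2.7}$$

*Then (2.6) holds with $K\in(0,\infty)$ and with $\delta$ given by (2.5).*

2.4. *General state spaces.* Persistent shocks are usually modeled by autoregressions, whose state space is unbounded. Let $\{Z_t\}$ now be a stationary Markov chain on a standard Borel space, with marginal law $\pi$. Let $\beta_t,R_t,Y_t$ be strictly positive functions of $(Z_t,\zeta_t)$, and put $\chi_t=|\log\beta_t|+|\log R_t|$.

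(G$_1$) The chain has a transition density $\mathsf p(z,z')$ with respect to $\pi$. There is a finite function $h\ge0$ such that $\mathsf p$ is bounded away from $0$ and $\infty$ on $\{h\le j\}^2$ for every $j$.

(G$_2$) For every $p>0$ we have $\mathbb E_\pi[Y_1^p]<\infty$ and

$$\mathbb E_\pi\exp\Big\{p\sum_{t=1}^n\big(h(Z_t)+\chi_t+\mathbb E[\chi_t\mid Z_{t-1}]\big)\Big\}\le C_p^n,\qquad n\ge1.$$

Let $Lg(z)=\mathbb E_z[\beta_1R_1^{1-\gamma}g(Z_1)]$. After a $\pi$-null set is discarded, every $L^n1$ is finite. Define $\bar c$ and $b$ by (2.3), and let $c$ be the decreasing limit of the finite-horizon optimal rules (2.1). In this setting it is convenient to put

$$G_t=R_t\,b(Z_t),\qquad\Lambda(\alpha)=\limsup_{n\to\infty}\frac1n\log\mathbb E_\pi[\Pi_n^\alpha].$$

(G$_3$) There is a $\kappa>0$ with $\Lambda(\kappa)=0$ and $\Lambda<0$ on $(0,\kappa)$. The law of $G_1$ is not purely atomic.

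THEOREM 2.4. *Assume* (G$_1$)–(G$_3$). *Then a stationary law exists. Under any stationary law for which the savings $a-c(a,Z)$ are unbounded, $\mathbb P\{a>x\}$ is regularly varying with index $-\kappa$. If moreover*

$$\limsup_{n\to\infty}\frac1n\log\mathbb E_\pi\prod_{t=1}^n\beta_tR_t^{1-\gamma}<0, \tag{2.8}$$

*then (1.2) holds with $K\in(0,\infty)$.*

Condition (2.8) is the analog of $\rho(\gamma)<1$. When it fails in a general state space, we do not identify the slowly varying factor.

## 3. Examples.

EXAMPLE 3.1. All three regimes occur with a single state. Let $\gamma=2$, let $\log R_t$ be Normal$(-\varsigma^2,\varsigma^2)$, let $Y_t$ be lognormal and independent of $R_t$, and let $\beta=e^{-k\varsigma^2}$ with $k>0$. Then

$$\log\rho(\alpha)=\varsigma^2\big((\alpha^2-1)/2-k\big).$$

- If $k>3/2$, then $b=\rho(2)^{1/2}$. Wealth and consumption both have Pareto tails of index $k+1/2$.
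- If $k=3/2$, then $c(a)\sim2\varsigma^2a/\log a$ and $\mathbb P\{a>x\}\sim Kx^{-2}(\log x)^{-4}$.
- If $k<3/2$, then wealth has index $2$, while consumption has the larger index $4/\sqrt{1+2k}$.

The last case shows that power utility can produce a consumption tail thinner than the wealth tail, which is the ordering reported empirically by Gaillard et al. (2023).

EXAMPLE 3.2. Take a single state and $Y_t\equiv1$. Since $\mathbb E[\beta_1R_1]<1$, induction in (2.1) gives $c(1)=1$. The point mass at $a=1$ is then stationary, however volatile the returns may be. Thus the unboundedness assumption in Theorem 2.1 cannot be omitted.

EXAMPLE 3.3. Let $\{Z_t\}$ be a stable first-order vector autoregression with nondegenerate Gaussian innovations, and let $\zeta_t$ be Gaussian. Suppose that $\log\beta_t$, $\log R_t$ and $\log Y_t$ grow at most linearly in $(Z_t,\zeta_t)$. Then (G$_1$) holds with $h(z)=|z|$. The sum in (G$_2$) is at most a constant times the sum of $n$, $|Z_0|$ and the norms of the first $n$ innovations and shocks. Hence (G$_2$) holds as well.

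## 4. Proofs of the main theorems.

4.1. *Sketch of the proofs.* Wealth observed at the successive visits to $z_0$ satisfies a recurrence equation $X\stackrel d=\Psi(X)$, where $\Psi$ is the composition of the maps (1.1) over one cycle. We show that $\Psi(x)/x$ converges to a variable $A$ with $\mathbb E[A^\kappa]=1$, and that $\Psi$ has moments beyond the order $\kappa$. These facts alone force regular variation. Balancing the flow across a high level then determines the slowly varying factor as an infinite product, and this gives both the existence and the positivity of $K$. Finally, the estimate is transferred to the other states by summing over a cycle.

Throughout, $C$ denotes a finite constant whose value may change.

4.2. *An implicit renewal lemma.* We need the following theorem of Deny (1960). *Let $\mu$ be a finite nonarithmetic measure on $\mathbb R$. If $g\ge0$ is locally integrable and $g=g*\mu$ a.e., then $g$ is a.e. a nonnegative combination of the functions $e^{-\alpha t}$ for which $\int e^{\alpha t}\mu(dt)=1$.*

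LEMMA 4.1. *Let $X\ge0$ be unbounded. Let $\Psi$ be a random measurable map of $[0,\infty)$ into itself, let $A\ge0$ and $D\ge1$, and let $(\Psi,A,D)$ be independent of $X$. Suppose that $\Psi(X)\stackrel d=X$ and that, for some $\alpha>\kappa$,*

$$\lim_{x\to\infty}\frac{\Psi(x)}x=A,\quad\Psi(x)\le D(1+x),\quad\mathbb E[A^\kappa]=1,\quad\mathbb P\{A=1\}<1,\quad\mathbb E[D^\alpha]<\infty. \tag{4.1}$$

*Put $T(x)=\mathbb P\{X>x\}$.*

(i) *We have $\log T(x)/\log x\to-\kappa$. For every $s>\kappa$,*

$$\mathbb P\{y(1+X)>x\}\le C_s\,y^s\,T(x),\qquad x>0,\ y\ge1/2. \tag{4.2}$$

(ii) *If $\log A$ is nonarithmetic on $\{A>0\}$, then $T$ is regularly varying with index $-\kappa$.*

(iii) *Suppose in addition that $f(x)=x^\kappa(\log(e+x))^\delta$, where $\delta\ge0$, satisfies*

$$\mathbb E[f(\Psi(x))]/f(x)=1+O\big((\log x)^{-1-\eta}\big)\qquad\text{for some }\eta>0. \tag{4.3}$$

*Then $f(x)T(x)$ converges to a positive and finite limit.*

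PROOF. (i) Since $A$ is not constant, Jensen's inequality gives $\mathbb E[A^p]<1$ for $0<p<\kappa$ and $\mathbb E[A^p]>1$ for $p>\kappa$. Let $(\Psi_i,A_i)$ be independent copies of $(\Psi,A)$, and fix $s>\kappa$. There exist $n$ and $y_*>1$ with

$$\mathbb P\{A_1\cdots A_n>y_*\}>y_*^{-s}.$$

Indeed, otherwise $\mathbb E[A^p]^n$ would be bounded in $n$ for $p\in(\kappa,s)$.

By Fatou's lemma, $\mathbb P\{\Psi_n\circ\cdots\circ\Psi_1(x)>y_*x\}\ge y_*^{-s}$ for all large $x$. Stationarity then gives $T(y_*x)\ge y_*^{-s}T(x)$ for large $x$. Iterating, and using that $T$ is positive and monotone, we obtain

$$T(x/y)\le Cy^sT(x),\qquad x>0,\ y\ge1. \tag{4.4}$$

This implies (4.2), because $\mathbb P\{1+X>x\}\le CT(x/2)$ for all $x>0$. It also gives $T(x)\ge x^{-s}/C$ for $x\ge1$.

Next let $0<p<\kappa$. By dominated convergence, there is a $\lambda<1$ with $\mathbb E[\Psi(x)^p]\le\lambda x^p$ for large $x$. Hence $\mathbb E[\Psi(x)^p]\le\lambda x^p+C$ for all $x$. By iteration and Jensen's inequality,

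$$\mathbb E[X^p\wedge N]\le\mathbb E[(\lambda^nX^p+C)\wedge N],$$

with $C$ independent of $n$ and $N$. Letting $n\to\infty$ and then $N\to\infty$ shows that $\mathbb E[X^p]<\infty$. This proves (i).

(ii) Choose $0<p<\kappa<s$ with $p+s\le\alpha$. For large $x$, stationarity and (4.2) give

$$\begin{aligned}\mathbb E[X^p;X>x]&\le\lambda\,\mathbb E[X^p;X>x]+\mathbb E[\Psi(X)^p;X\le x<\Psi(X)]\\&\le\lambda\,\mathbb E[X^p;X>x]+Cx^p\,\mathbb E[D^{p+s}]\,T(x).\end{aligned}$$

Therefore

$$T(xy)\le Cy^{-p}T(x)\qquad\text{for }y\ge1\text{ and large }x. \tag{4.5}$$

Let $x_k\to\infty$. By (4.4), (4.5) and Helly's theorem, along a subsequence $T(x_ky)/T(x_k)\to g(y)$ at the continuity points of a finite nonincreasing function $g$ on $(0,\infty)$, and $g(\infty)=0$.

Condition on $(\Psi,A,D)$. The map $\Psi$ is locally bounded and $\Psi(x)/x\to A$. Hence the conditional probability of $\{\Psi(X)>x_ky\}$, divided by $T(x_k)$, tends to $g(y/A)$ if $A>0$ and $y/A$ is a continuity point. It tends to zero if $A=0$. By (4.2), it is bounded by $C_yD^s$. Consequently

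$$g(y)=\mathbb E[g(y/A);A>0]\qquad\text{for a.e. }y.$$

By Deny's theorem, $g$ is a nonnegative combination of powers $y^{-\alpha'}$ with $\mathbb E[A^{\alpha'};A>0]=1$. The only positive solution is $\alpha'=\kappa$, and any other solution is excluded by $g(\infty)=0$. Thus the monotone function $g$ is a multiple of $y^{-\kappa}$. It is continuous at $1$, so the multiple is one. This proves (ii).

(iii) Put $U=f(X)$, $\Phi=f\circ\Psi\circ f^{-1}$ and $\tilde A=A^\kappa$. For every $\varepsilon>0$ we have $\Phi(u)\le\tilde D(1+u)$ with $\tilde D=C_\varepsilon D^{\kappa+\varepsilon}$. For small $\varepsilon$, these objects satisfy the hypotheses of (i) and (ii) with $1$ in place of $\kappa$. Let

$$J(t)=\mathbb E[\Phi(U)-U;\,U\le t].$$

The identity $\mathbb E[\Phi(U)\wedge t]=\mathbb E[U\wedge t]$ can be rewritten as

$$J(t)=t\int_1^\infty\mathbb P\{\Phi(U)>ty,\,U\le t\}\,dy+t\int_0^1\mathbb P\{\Phi(U)<ty,\,U>t\}\,dy.$$

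Divide by $t\,\mathbb P\{U>t\}$ and condition on $(\Phi,\tilde D)$. By regular variation, the two integrands tend to $(\tilde A/y-1)^+$ and $(1-\tilde A/y)^+$. The second is bounded by one. For $t\ge1$, the first vanishes when $y>2\tilde D$. Otherwise it is at most $C(\tilde D/y)^s$ by (4.2), where $s>1$ may be taken close to one. Dominated convergence yields

$$\frac{J(t)}{t\,\mathbb P\{U>t\}}\to\mathbb E[\tilde A\log\tilde A-\tilde A+1]\in(0,\infty). \tag{4.6}$$

For large $t$ and $t\le t'\le2t$, it follows from (4.3) and (4.6) that

$$|J(t')-J(t)|\le Ct\,\mathbb P\{U>t\}(\log t)^{-1-\eta}\le CJ(t)(\log t)^{-1-\eta}.$$

These relative errors are summable along $t=2^n$. Hence $J(t)$ converges to a positive and finite limit. By (4.6), so does $t\,\mathbb P\{U>t\}$. □

4.3. *Regeneration.* We now work in the setting of Theorem 2.3, under $\mathbb P_{z_0}$. Let

$$F_t(x)=R_t\big(x-c(x,Z_{t-1})\big)+Y_t,\qquad a_t(x)=F_t\circ\cdots\circ F_1(x),$$

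and put $\Psi(x)=a_\tau(x)$ and $A=\Pi_\tau$. Then $a_t(x)/x\to\Pi_t$ as $x\to\infty$.

For every $\varepsilon>0$ we have $F_t(x)\le(1+\varepsilon)G_tx+B_t$, where $B_t=1+C_\varepsilon R_t+Y_t$. Set $B_0=1$ and

$$D_t=\sum_{k=0}^tB_k\prod_{i=k+1}^t(1+\varepsilon)G_i,\qquad D=\max_{t\le\tau}D_t. \tag{4.7}$$

For $0\le k\le t\le\tau$ we then have

$$a_t(x)\le D_t(1+a_k(x)),\qquad\Pi_t\le D\,\Pi_k,\qquad\max_{1\le i\le\tau}Y_i\le D. \tag{4.8}$$

LEMMA 4.2. *There exist $\varepsilon>0$ and $\alpha>\kappa$ such that $\mathbb E\sum_{t\le\tau}D_t^\alpha<\infty$. Moreover $\mathbb E[A^\kappa]=1$, and $\mathbb E[A^p]<1$ for $0<p<\kappa$.*

PROOF. Let $M_0(\alpha)$ be $M(\alpha)$ with the column $z_0$ replaced by zeros. Since $M(\kappa)$ is irreducible with spectral radius one, $M_0(\kappa)$ has spectral radius less than one. By continuity, the same holds for $(1+\varepsilon)^\alpha M_0(\alpha)$ when $\varepsilon$ and $\alpha-\kappa$ are small. Also, $\tau$ has an exponential tail. The Markov property therefore gives a $\lambda<1$ such that

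$$\mathbb E\Big[B_k^\alpha\prod_{i=k+1}^t\big((1+\varepsilon)G_i\big)^\alpha;\ \tau\ge t\Big]\le C\,\mathbb P\{\tau\ge k\}\,\lambda^{t-k}\le C\lambda^t.$$

Hence $\mathbb E[D_t^\alpha;\tau\ge t]\le C(t+1)^{\alpha+1}\lambda^t$, which is summable.

We identify the exponent as in Collamore (2009). For $0<p\le\alpha$, splitting the path into cycles gives

$$\sum_{n\ge1}\mathbb E[\Pi_n^p]=\mathbb E\Big[\sum_{t=1}^{\tau}\Pi_t^p\Big]\sum_{k\ge0}\mathbb E[A^p]^k. \tag{4.9}$$

The first factor on the right is positive and finite. The left side is finite for $p<\kappa$. It is infinite for $p>\kappa$, where $\Lambda(p)>0$ by convexity. Thus $\mathbb E[A^p]<1$ for $p<\kappa$ and $\mathbb E[A^p]\ge1$ for $p>\kappa$. By continuity, $\mathbb E[A^\kappa]=1$. □

PROOF OF THEOREM 2.3. Let $X$ have the conditional law of $a$ given $Z=z_0$, and let it be independent of the cycle. By Kac's formula for a stationary process observed at its visits to a set, $\Psi(X)\stackrel d=X$ and

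$$\mathbb P\{a>x,Z=z\}=\mathbb P\{Z=z_0\}\ \mathbb E\sum_{t=0}^{\tau-1}\mathbf 1\{a_t(X)>x,\ Z_t=z\}. \tag{4.10}$$

Wealth is unbounded in some state, and from there $z_0$ can be reached with positive returns. Hence $X$ is unbounded. By Lemma 4.2, the hypotheses (4.1) hold.

Given the cycle, (4.2) and (4.8) bound the probability of $\{a_t(X)>x\}$ by $CD_t^\alpha T(x)$. Thus $\mathbb P\{a>x\}/T(x)$ lies between two positive constants, and (i) follows from Lemma 4.1(i).

Under (H$_4$), $T$ is regularly varying, so this conditional probability divided by $T(x)$ tends to $\Pi_t^\kappa$. By dominated convergence,

$$\frac{\mathbb P\{a>x,Z=z\}}{\mathbb P\{Z=z_0\}\,T(x)}\to\tilde\ell(z):=\mathbb E\sum_{t=0}^{\tau-1}\Pi_t^\kappa\mathbf 1\{Z_t=z\}.$$

Since $\mathbb E[A^\kappa]=1$, we have $\tilde\ell M(\kappa)=\tilde\ell$. Hence $\tilde\ell$ is a positive multiple of $\ell$, and (ii) follows.

For (iii) it remains to verify (4.3). Put $w=\log x$, $\iota=\eta/4$ and $\Theta_t=\sum_{i<t}\theta(Z_i)$. We compare

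$$V=\frac{f(\Psi(x))}{f(x)}\qquad\text{with}\qquad V'=A^\kappa\Big(1+\frac{\delta\log A-\kappa\Theta_\tau}w\Big).$$

For large $x$, both are bounded in $L^p$ for some $p>1$. The event

$$\mathcal E=\{\tau\le w^\iota,\ D\le e^{w^\iota}\}$$

fails with a probability that decays faster than every power of $w$. By Hölder's inequality, its complement contributes $O(w^{-2})$ to $\mathbb E|V-V'|$.

On $\mathcal E$, let $k$ be the first $t\le\tau$ with $\Pi_t<e^{-2w^\iota}$, and put $k=\infty$ if there is none. For $t<k$ with $t\le\tau$, induction gives

$$a_t(x)=x\,\Pi_t\exp\big\{-\Theta_t/w+O(t\,w^{-1-\eta+\iota})\big\}. \tag{4.11}$$

Indeed, (4.11) implies $\log a_t(x)=w+O(w^\iota)$. By (2.7), the fraction of wealth saved at time $t$ is then

$$b(Z_t)\exp\{-\theta(Z_t)/w+O(w^{-1-\eta+\iota})\}.$$

If $t+1<k$, the income $Y_{t+1}$ adds a relative error of only $O(e^{3w^\iota-w})$.

If $k\le\tau$, the same computation gives $a_k(x)\le3xe^{-2w^\iota}$. By (4.8), both $\Psi(x)/x$ and $A$ are then $O(e^{-w^\iota})$, so $V$ and $V'$ are $O(w^{-2})$. If $k=\infty$, then (4.11) at $t=\tau$ gives $V=V'+O(A^\kappa w^{-1-\eta/2})$. Altogether,

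$$\mathbb E[V]=1+\frac{\delta\,\mathbb E[A^\kappa\log A]-\kappa\,\mathbb E[A^\kappa\Theta_\tau]}w+O(w^{-1-\eta/2}).$$

Now change measure using the one-step density $G_1^\kappa r(Z_1)/r(Z_0)$. The density of a whole cycle is $A^\kappa$. Under the new measure, $\{Z_t\}$ has stationary law $\ell(z)r(z)$, and the stationary mean of $\log G_1$ is $\Lambda'(\kappa)$. Therefore

$$\frac{\mathbb E[A^\kappa\Theta_\tau]}{\mathbb E[A^\kappa\log A]}=\frac{\sum_z\ell(z)r(z)\theta(z)}{\Lambda'(\kappa)}.$$

By (2.5), the term of order $1/w$ vanishes. Thus (4.3) holds, and Lemma 4.1(iii) completes the proof. □

PROOF OF THEOREM 2.1. The existence of a stationary law is shown in Remark 5.1. By Theorem 2.2, the optimal rule satisfies (2.7) with $\eta=1/2$ in each of the three regimes. Hence (2.6) follows from Theorem 2.3.

By Theorem 2.2 again, the wealth level at which $c(\cdot,z)$ passes $x$ is asymptotic to a positive multiple of $x$, of $x\log x$, or of $x^{\gamma/\sigma}$, respectively. Substituting in (2.6) and summing over $z$ gives the consumption tails. □

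## 5. Proof of Theorem 2.2 and some related regularity results.

5.1. *Comparison with a household without income.* The first lemma holds in the setting of either Section 2.1 or Section 2.4. Write $b_n=1-\bar c_n$, so that

$$b_{n+1}^\gamma\,y_{n+1}=Ly_n,\qquad b_{n+1}\ge b_1>0. \tag{5.1}$$

Put $R_{1:t}=R_1\cdots R_t$ and $\gamma_1=\max\{1,\gamma\}$, and define

$$H_n=\sum_{t=1}^n\frac{Y_t}{R_{1:t}},\qquad\bar N_n=\prod_{t=1}^n\beta_tR_t^{1-\gamma}\,b_1(Z_{t-1})^{-\gamma}.$$

A term weighted by a product that contains a zero return is understood to be zero.

LEMMA 5.1. *The rules $c_n$ decrease to $c$, the functions $c$ and $a-c$ are nondecreasing in $a$, and $c(a,z)/a\to\bar c(z)$. For all $n\ge1$ and $\varepsilon\in(0,1]$,*

$$0\le\frac{c(a,z)}a-\bar c(z)\le C\Big(\sum_{k>n}(L^k1)(z)^{1/\gamma_1}+a^{-\varepsilon}\,\mathbb E_z[\bar N_nH_n^\varepsilon]\Big), \tag{5.2}$$

*where $C$ depends only on $\gamma$.*

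PROOF. If $c_n$ is nondecreasing, then the expectation in (2.1) is a nonincreasing function of the savings $a-\xi$. It follows that $c_{n+1}$ and $a-c_{n+1}$ are nondecreasing. The recursion preserves order and $c_1\le c_0$, so the sequence $c_n$ decreases.

Suppose that $c_n\ge\bar c_na$. By (5.1), at $\xi=\bar c_{n+1}a$ the left side of (2.1) is at least the right side. Hence $c_{n+1}\ge\bar c_{n+1}a$. This gives the lower bound in (5.2).

For the upper bound, follow the plan $C_t=c_{n-t}(a_t,Z_t)$, $0\le t\le n$, starting from $(a,z)$. Let $\Gamma_t=\prod_{i=1}^t\beta_iR_i$. By (2.1), $\Gamma_tC_t^{-\gamma}$ is a supermartingale. Define

$$\omega_t=\bar c_{n-t}(Z_t)\prod_{i<t}b_{n-i}(Z_i),\qquad N_t=\Gamma_t\,(R_{1:t}\,\omega_t)^{-\gamma}.$$

The weights $\omega_0,\dots,\omega_n$ are adapted and sum to one, so they define a randomized stopping time. By (5.1), $N_t$ is a martingale with $N_0=y_n(z)$ and $N_n\le\bar N_n$. On $\{N_n>0\}$, the budget constraint gives $\sum_{t\le n}C_t/R_{1:t}\le a+H_n$. Optional stopping and Jensen's inequality now yield

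$$\begin{aligned}c_n(a,z)^{-\gamma}&\ge\mathbb E_z\sum_{t=0}^n\omega_t\Gamma_tC_t^{-\gamma}=\mathbb E_z\Big[N_n\sum_{t=0}^n\omega_t\Big(\frac{C_t}{R_{1:t}\,\omega_t}\Big)^{-\gamma}\Big]\\&\ge\mathbb E_z\big[N_n(a+H_n)^{-\gamma}\big].\end{aligned}$$

Since $y\mapsto y^{-1/\gamma}$ is Lipschitz on $[1,\infty)$, it follows that

$$\frac{c_n(a,z)}a-\bar c_n(z)\le C\,\mathbb E_z\big[N_n\min\{1,H_n/a\}\big]. \tag{5.3}$$

Recall that $c\le c_n$. Letting $a\to\infty$ and then $n\to\infty$ shows that $c/a\to\bar c$.

Finally set $y_{-1}=0$ and $d_k=(y_k^{1/\gamma_1}-y_{k-1}^{1/\gamma_1})^{\gamma_1}$. Then $d_0=1$ and $d_{k+1}\le Ld_k$. For $\gamma\ge1$ this is Minkowski's inequality. For $\gamma<1$ it holds because $y\mapsto(1+y^{1/\gamma})^\gamma$ is 1-Lipschitz. Hence

$$\bar c_n-\bar c\le C\sum_{k>n}(L^k1)^{1/\gamma_1}.$$

Together with (5.3), this gives (5.2). □

In the finite case, the bound $d_k\le L^k1$ shows that $y=\lim y_n$ is finite if $\rho(\gamma)<1$. Conversely, if one coordinate of $y$ is finite, then all are finite by irreducibility. In that case $Ly=b^\gamma y<y$, so $\rho(\gamma)<1$. This is the dichotomy stated after (2.3).

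REMARK 5.1. By the lemma, the wealth maps are continuous and nondecreasing, and savings are at most $b(z)a$. Take a two-sided stationary environment and start from zero wealth at time $-n$. Wealth at time zero increases with $n$. It is dominated by the corresponding perpetuity for the linear rule $\bar c(z)a$, which is finite because $\Lambda(\alpha)<0$ for small $\alpha>0$. The limit defines a stationary law. This is the construction of Loynes (1962), and it applies in both settings.

PROOF OF THEOREM 2.2(i). The sum in (5.2) is $O(\lambda^n)$ for some $\lambda<1$. By (H$_2$) and the subadditivity of $x^{\varepsilon_0}$, we have $\mathbb E_z[\bar N_nH_n^{\varepsilon_0}]\le C^n$. Take $n$ to be the integer part of a sufficiently small multiple of $\log a$. □

5.2. *A comparison principle.* For the rest of this section the state space is finite. For a measurable function $g(a,z)\ge0$, write $c_g=g^{-1/\gamma}$.

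LEMMA 5.2. (i) *Suppose that $g-m$ is bounded above. Suppose also that, at every point where $g>m$, there is a random variable $\tilde a\ge R_1(a-c_g)+Y_1$ with*
$$g(a,z)\le\mathbb E_z[\beta_1R_1\,g(\tilde a,Z_1)].$$
*Then $g\le m$.*

(ii) *Suppose that $g\ge a^{-\gamma}$. Suppose also that, at every point where $g<m$, there is a random variable $\tilde a\le R_1(a-c_g)+Y_1$, positive on $\{R_1>0\}$, with*
$$g(a,z)\ge\mathbb E_z[\beta_1R_1\,g(\tilde a,Z_1)].$$
*Then $g\ge m$.*

PROOF. (i) Let $\Delta(z)=\sup_a(g-m)^+(a,z)$. Where $g>m$, we have $c_g<c$. Since $m$ is nonincreasing, (2.2) gives $m(a,z)\ge\mathbb E_z[\beta_1R_1m(\tilde a,Z_1)]$. Hence $\Delta\le L(0)\Delta$, and $\rho(0)<1$ forces $\Delta=0$.

(ii) Let $\Delta(z)=\sup_a(m-g)^+(a,z)$, which is finite because $m-a^{-\gamma}$ is bounded. Where $m>g$, we have $c<c_g\le a$, so the maximum in (2.2) is attained by the expectation. Thus $m(a,z)\le\mathbb E_z[\beta_1R_1m(\tilde a,Z_1)]$, and again $\Delta\le L(0)\Delta$. □

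For $y>1$, apply (ii) with $g(a,z)=y^\gamma m(ya,z)$ and $\tilde a=R_1(a-c_g)+Y_1/y$. This gives

$$y^{-\gamma}m(a,z)\le m(ya,z)\le m(a,z),\qquad y\ge1, \tag{5.4}$$

which is a weak form of the concavity theorem of Carroll and Kimball (1996).

5.3. *The critical case.*

PROOF OF THEOREM 2.2(ii). Rescale $v$ so that $\theta=v^{-1/\gamma}$. Let $\mathbb E^Q$ refer to the change of measure with one-step density $\beta_1R_1^{1-\gamma}v(Z_1)/v(Z_0)$, and let $Q$ be the resulting transition matrix. It is irreducible, with stationary law $q$.

Under this measure, $|\log R_1|$ has an exponential moment by (H$_2$). The stationary mean of $\log R_1$ is $-\mu$, where $\mu=\rho'(\gamma)>0$. By (2.4), $\sum_zq(z)\theta(z)=\mu$. We may therefore solve the Poisson equations

$$j_1(z)-Qj_1(z)=\mathbb E_z^Q[\log R_1]+\mu,\qquad j_2(z)-Qj_2(z)=\theta(z)-\mu.$$

Choose $K_0$ such that $m(a,z)\le(K_0/(\theta(z)a))^\gamma$ for $a\le1$. Then $K_0\ge\max\theta$. For a parameter $S>0$ and each choice of sign, put $w=\log a+j_1(z)\pm S$ and

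$$\begin{aligned}\phi_+&=\max\{K_0,\ w+\sqrt{w\vee1}+j_2(z)\},\\ \phi_-&=\max\{0,\ w-\sqrt{w\vee1}+j_2(z)\}.\end{aligned}$$

Let $g_\pm=(\phi_\pm/(\theta(z)a))^\gamma$. We show that $g_-\le m\le g_+$ when $S$ is large. This means that $\theta(z)a/c(a,z)=\log a+O(\sqrt{\log a})$, which is the assertion.

Fix a sign, drop it from the notation, and suppose that $w$ is large. Then $c_g=\theta a/\phi$. Let $a'=R_1a(1-\theta/\phi)$, and let $w'$ and $\phi'$ be the values of $w$ and $\phi$ at $(a',Z_1)$. We have

$$\mathbb E^Q_z[w'-w]=-\mu+O(1/w),\qquad|w'-w|+|\phi'-\phi|\le C(1+|\log R_1|).$$

The event $\{|\log R_1|>w/4\}$ has exponentially small probability. Applying Taylor's formula on its complement gives

$$\big(\mathbb E_z^Q[\phi'^\gamma]\big)^{1/\gamma}=\mathbb E^Q_z[\phi']+O(1/w)=\phi-\theta(z)\mp\frac\mu{2\sqrt w}+O(1/w).$$

Consequently

$$\frac{\mathbb E_z[\beta_1R_1\,g(a',Z_1)]}{g(a,z)}=\frac{\mathbb E_z^Q[\phi'^\gamma]}{(\phi-\theta)^\gamma}=1\mp\frac{\gamma\mu}{2w^{3/2}}+O(w^{-2}). \tag{5.5}$$

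All of these estimates are uniform in $S$.

For the upper bound, note that $g_+\ge a^{-\gamma}$. At a point where $g_+<m$ we have $a>1$, so $w\ge S-\max|j_1|$. For large $S$, the ratio (5.5) is at most one at every such point. Lemma 5.2(ii) with $\tilde a=a'$ gives $m\le g_+$.

For the lower bound, note that $g_-$ is bounded, and take $\tilde a=a'+Y_1$. Since $\phi_-$ is nondecreasing in $a$,

$$g_-(\tilde a,Z_1)\ge g_-(a',Z_1)\big(1-C(Y_1/a')^{\varepsilon_0/2}\big).$$

By (H$_2$) and the Cauchy–Schwarz inequality, replacing $a'$ by $\tilde a$ lowers the ratio (5.5) by at most $Ca^{-\varepsilon_0/2}\le Ce^{-\varepsilon_0w/2}$. The ratio thus remains at least one for $w\ge w_1$, where $w_1$ does not depend on $S$.

At a point where $g_->m$ we have $\phi_->0$, and hence $\log a\ge S-C$. We also have $\phi_->\theta a/c$. Since $c/a\to0$ by Lemma 5.1, these two inequalities force $w\ge w_1$ once $S$ is large. Lemma 5.2(i) gives $g_-\le m$. □

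5.4. *The case $\rho(\gamma)>1$.*

PROOF OF THEOREM 2.2(iii). Choose $\sigma_1$ with

$$\sigma<\sigma_1<\min\{\gamma,\ \sigma+\varepsilon_0,\ \sigma+1-\sigma/\gamma\}.$$

Then $\rho(\sigma_1)>1$. Let $v$ and $v_1$ now denote right Perron eigenvectors of $L(\sigma)$ and $L(\sigma_1)$. Put $g_0=v(z)a^{-\sigma}$ and $g_1=v_1(z)a^{-\sigma_1}$.

*Lower bound.* By (H$_2$), for large $a$,

$$\mathbb E_z[\beta_1R_1(g_0+g_1)(R_1a+Y_1,Z_1)]\ge g_0+\rho(\sigma_1)g_1-Ca^{-\sigma-\varepsilon_0}\ge g_0+g_1.$$

On the remaining bounded range of $a$, we have $\varepsilon(g_0+g_1)\le a^{-\gamma}\le m$ if $\varepsilon$ is small. Lemma 5.2(i) gives $m\ge\varepsilon(g_0+g_1)$ everywhere.

*Upper bound.* There is a constant $C_1$ with $g_1-g_0\le C_1a^{-\gamma}$ for all $a$. Given a large $a_*$, choose $K_1\ge1$ with $m\le K_1a^{-\gamma}$ on $(0,a_*)$. Let $g=m$ on $(0,a_*)$ and $g=K_1(g_0-g_1)$ on $[a_*,\infty)$. Then

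$$a^{-\gamma}\le g\le K_1\big(g_0-g_1+(C_1+1)a^{-\gamma}\big)\qquad\text{for all }a.$$

For $a\ge a_*$ we have $c_g\le C_2a^{\sigma/\gamma}$, where $C_2$ does not depend on $a_*$ or $K_1$. With $\tilde a=R_1(a-C_2a^{\sigma/\gamma})$, the choice of $\sigma_1$ gives

$$\mathbb E_z[\beta_1R_1\,g(\tilde a,Z_1)]\le K_1\big(g_0-\rho(\sigma_1)g_1+o(a^{-\sigma_1})\big).$$

The error term does not depend on $a_*$ or $K_1$ either. If $a_*$ is large, the right side is therefore at most $g(a,z)$ for all $a\ge a_*$. Lemma 5.2(ii) gives $m\le g$. This proves the two-sided bound.

*Convergence.* Let $\mathbb E^Q$ now refer to the one-step density $\beta_1R_1^{1-\sigma}v(Z_1)/v(Z_0)$, and put $W_n=-\log R_{1:n}$. The functions

$$\psi_z(t)=e^{\sigma t}\,m(e^t\vee1,z)/v(z)$$

are bounded and continuous, and they vanish at $-\infty$. With $a=e^t$, set

$$\begin{aligned}e_z(t)&=\psi_z(t)-\mathbb E_z^Q[\psi_{Z_1}(t-W_1)]\\&=\frac{a^\sigma}{v(z)}\Big(m(a\vee1,z)-\mathbb E_z[\beta_1R_1\,m(R_1a\vee1,Z_1)]\Big).\end{aligned}$$

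This function is continuous, and it is $O(e^{\sigma t})$ as $t\to-\infty$.

For large $a$ we have $c\le a/2$, so the maximum in (2.2) is attained by the expectation. By (5.4), on $\{R_1>0\}$,

$$\big|m(R_1(a-c)+Y_1,Z_1)-m(R_1a,Z_1)\big|\le C\,m(R_1a,Z_1)\Big(\frac ca+\Big(\frac{Y_1}{R_1a}\Big)^{\varepsilon_0}\Big).$$

Moreover $c/a\le Ca^{\sigma/\gamma-1}$, and for all $y>0$,

$$m(y,z)\le C(y^{-\sigma}+y^{-\gamma}),\qquad0\le m(y,z)-m(y\vee1,z)\le Cy^{-\gamma}.$$

With (H$_2$), these bounds give $|e_z(t)|\le Ce^{-\varepsilon|t|}$ for some $\varepsilon>0$.

We now regenerate a second time. Optional stopping at $\tau$ yields

$$\psi_z(t)=\mathbb E_z^Q[\psi_{z_0}(t-W_\tau)]+\bar e_z(t),\qquad\bar e_z(t)=\mathbb E^Q_z\sum_{n<\tau}e_{Z_n}(t-W_n). \tag{5.6}$$

Since $\mathbb E_z^Q[\tau]<\infty$, the function $\bar e_z$ is continuous and its suprema over unit intervals are summable. Hence it is directly Riemann integrable.

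For $z=z_0$, (5.6) is a renewal equation. The step $W_\tau$ has the finite positive mean $\rho'(\sigma)\mathbb E^Q_{z_0}[\tau]$. It is nonarithmetic by (H$_4$), because $G_t=R_t$ in this regime. As $\psi_{z_0}$ is bounded and vanishes at $-\infty$, it equals the convolution of $\bar e_{z_0}$ with the renewal measure. The key renewal theorem on the line [Feller (1971), Section XI.9] gives

$$\psi_{z_0}(t)\to\frac{1}{\mathbb E^Q_{z_0}[W_\tau]}\int\bar e_{z_0}(s)\,ds\qquad\text{as }t\to\infty.$$

By (5.6), every $\psi_z$ has the same limit, and this limit is positive by the lower bound. □

## 6. Extension to general state spaces.

PROOF OF THEOREM 2.4. A stationary law exists by Remark 5.1. We take savings as the state variable. They evolve through the maps

$$F_t(x)=R_tx+Y_t-c(R_tx+Y_t,Z_t),$$

which depend only on $(Z_t,\zeta_t)$. By Lemma 5.1, $F_t(x)\le G_tx+Y_t$ and $F_t(x)/x\to G_t$. Define $D_t$ by (4.7), with $\varepsilon=0$ and $B_t=1+Y_t$.

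*Step 1: Regeneration.* We use the splitting of Athreya and Ney (1978) and Nummelin (1978). Let $\mathcal C=\{h\le j\}$, with $j$ large, and choose constants $0<\mathsf p_-<\mathsf p_+$ which bound $\mathsf p$ on $\mathcal C^2$. Given the path, mark each time $t$ with $Z_t,Z_{t+1}\in\mathcal C$ independently, with probability $\mathsf p_-/\mathsf p(Z_t,Z_{t+1})$. After a marked time, the environment is independent of the past and starts from $\nu=\pi(\cdot\mid\mathcal C)$.

Let $\tau\ge1$ be the first marked time, and put $\Psi=F_\tau\circ\cdots\circ F_1$ and $A=\Pi_\tau$. Write $\mathbb P_\nu$ for the law under which $Z_1\sim\nu$. Then $\mathbb P_\nu\le\mathbb P_\pi/\pi(\mathcal C)$.

*Step 2: Moments over a cycle.* The function $h$ plays the same role here as in Collamore (2009), Theorem 4.2. The two-sided bound in (G$_1$) permits a shorter argument.

By (G$_2$), the convex function $\Lambda$ is finite on $(0,\infty)$, and hence continuous. Since $Y_1$ has all moments, Hölder's inequality gives

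$$\mathbb E_\pi[D_t^\alpha]\le Ce^{t\lambda}\qquad\text{for every }\lambda>\max\{\Lambda(\alpha),0\}, \tag{6.1}$$

where $C$ depends on $\alpha$ and $\lambda$.

If $\sum_{i=1}^th(Z_i)\le jt/4$, then at least $t/2-1$ of the times $1\le i<t$ are eligible for a mark. Therefore

$$\mathbb E_\pi[D_t^\alpha;\tau\ge t]\le\Big(1-\frac{\mathsf p_-}{\mathsf p_+}\Big)^{t/2-1}\mathbb E_\pi[D_t^\alpha]+\mathbb E_\pi[D_t^{2\alpha}]^{1/2}\big(C_1^te^{-jt/4}\big)^{1/2},$$

where $C_1$ is the constant in (G$_2$) for $p=1$.

First choose $j$ so large that the second term decays geometrically for all $\alpha\le\kappa+1$. Then choose $\alpha>\kappa$ so close to $\kappa$ that the first term does too. This is possible by (6.1), since $\Lambda(\kappa)=0$. It follows that $\sum_{t\le\tau}D_t^\alpha$ is integrable, and that $\tau$ has an exponential tail, under both $\mathbb P_\pi$ and $\mathbb P_\nu$.

The argument at (4.9), with an additional initial cycle under $\mathbb P_\pi$, now gives $\mathbb E_\nu[A^\kappa]=1$ and $\mathbb E_\nu[A^p]<1$ for $0<p<\kappa$. On $\{\tau=1\}$ we have $A=G_1$. By (G$_3$), $\log A$ is therefore nonarithmetic, provided $j$ was chosen large enough.

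*Step 3: Regular variation.* Let $X$ be the stationary savings at time zero, conditional on this time being marked. Then $X$ is independent of $\Psi$, and $\Psi(X)\stackrel d=X$. Moreover $X$ is unbounded. Indeed, savings are unbounded, $F_1(x)\to\infty$, and $\mathsf p>0$, so from any state the next time can be marked. By Lemma 4.1, the tail $T$ of $X$ is regularly varying with index $-\kappa$.

For $1\le t\le\tau$, wealth at time $t$ is an asymptotically linear function of $X$ with slope $R_t\Pi_{t-1}$. It is at most $(R_tD+Y_t)(1+X)$. By (G$_2$) and Hölder's inequality, $\sum_{t=1}^\tau(1+R_tD+Y_t)^s$ is integrable for $s\in(\kappa,\alpha)$. Kac's formula, (4.2) and dominated convergence give

$$\frac{\mathbb P\{a>x\}}{T(x)}\to\frac1{\mathbb E_\nu[\tau]}\,\mathbb E_\nu\sum_{t=1}^\tau(R_t\Pi_{t-1})^\kappa\in(0,\infty). \tag{6.2}$$

*Step 4: The exact constant.* Assume (2.8). By Jensen's inequality,

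$$1/b(z)\le1/b_1(z)=1+(L1)(z)^{-1/\gamma}\le2\exp\{C\,\mathbb E_z[\chi_1]\}.$$

Hence (G$_2$) gives $\mathbb E_\pi[\bar N_nH_n]\le C^n$, and it shows that $1/b(Z_1)$ and $1/G_1$ are integrable. By (2.8), the $\pi$-integral of the sum in (5.2) decays geometrically in $n$. Define

$$d(a,z)=\sup_{a'\ge a}\frac{c(a',z)/a'-\bar c(z)}{b(z)}\in[0,1].$$

Apply (5.2) with $n$ a small multiple of $\log a$, and use $d\le\sqrt d$ and the Cauchy–Schwarz inequality. This gives $\int d(a,z)\,\pi(dz)=O(a^{-\varepsilon})$ for some $\varepsilon>0$.

Let $w=\log x$. Consider the event on which $\tau\le\sqrt w$, $D\le\sqrt x$, and

$$G_t\ge e^{-\sqrt w/4},\qquad d(\sqrt x,Z_t)\le w^{-3}\qquad\text{for all }1\le t\le\sqrt w.$$

The $\mathbb P_\nu$-probability of its complement decays faster than every power of $w$. On the event, $\Pi_t\ge x^{-1/4}$ for $t\le\tau$. By induction, wealth stays above $\sqrt x$, and savings at time $t$ are at least $x\Pi_t(1-w^{-3})^t$. Also,

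$$\Psi(x)\le Ax+D\le Ax(1+x^{-1/4}).$$

Thus $\Psi(x)=Ax(1+O(w^{-2}))$ on this event. Applying Hölder's inequality on the complement, we obtain

$$\mathbb E_\nu[\Psi(x)^\kappa]=x^\kappa\big(1+O(w^{-2})\big).$$

Lemma 4.1(iii) with $\delta=0$, together with (6.2), now yields (1.2). □
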